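\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{The Normal Order of Integer Complexity and an Upper Bound for its Maximal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\|n\|$ be the least number of ones needed to write the positive integer $n$ with additions, multiplications and brackets, and put $C=\limsup_{n\to\infty}\|n\|/\log n$. Konyagin and Oganesyan recently showed that $C$ is at most about $3.236$ and that $\|n\|\ge 3.06\log_3n\approx2.785\log n$ for almost all $n$. We prove that $\|n\|$ has a normal order, and that it equals the maximal order $C\log n$. For each $\epsilon\in(0,C)$, at most $x^{1-\epsilon/C+o(1)}$ integers $n\le x$ satisfy $|\|n\|-C\log n|>\epsilon\log n$. The constant is determined by counting: the number of integers of complexity at most $k$, and the least integer of complexity $k$, are both $e^{k/C+o(k)}$. We deduce that $C$ is computable and that $C<3.2$. The proof adapts an idea of Inselmann for the Collatz map, by which a descent whose exceptional set saves a power can be iterated although it does not preserve the uniform distribution.
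\end{abstract}

\section{Introduction}

\subsection{Statement of the Main Theorem}
The \textbf{complexity} $\|n\|$ of a positive integer $n$ is the least number of ones in a formula for $n$ built from $1$, $+$, $\times$ and brackets. For instance, $7=(1+1)(1+1+1)+1$ and $\|7\|=6$. The notion goes back to Mahler and Popken \cite{MP}, and its growth is the subject of Problem F26 in Guy's book \cite{GuyBook}. It is classical that
\begin{equation}\label{classical}
3\log_3n\le\|n\|\le3\log_2n\qquad(n\ge2),
\end{equation}
see \cite{Guy}. The lower bound is attained at the powers of $3$, so $\|n\|$ has minimal order $3\log_3n$. We are concerned with its typical size and its largest size. Put
$$C=\limsup_{n\to\infty}\frac{\|n\|}{\log n},\qquad N(k)=\#\{n\in\Z^+\mid\|n\|\le k\}.$$

Counting gives an obvious lower bound. If $N(k)$ is much smaller than $x$, then most $n\le x$ have complexity greater than $k$. There is no obvious reason for this bound to be sharp, since the integers of complexity at most $k$ are spread over the range up to $3^{k/3}$ and need not fill an initial interval. We show that it is sharp, both for typical integers and in the worst case.

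\begin{thm}\label{main}
Suppose that $0<\epsilon<C$. Then, as $x\to\infty$,
$$\#\bigl\{n\le x\bigm|\bigl|\|n\|-C\log n\bigr|>\epsilon\log n\bigr\}\le x^{1-\epsilon/C+o(1)}.$$
In particular, $\|n\|/\log n$ tends to $C$ on a set of natural density $1$. Moreover,
$$\lim_{k\to\infty}\frac{\log N(k)}{k}=\frac1C.$$
\end{thm}

\subsection{An Outline of the Argument}
We first fix our terminology.

\begin{defn}
\begin{enumerate}
\item A \textbf{cost function} is a map $f:\Z^+\to[0,\infty)$ such that $f(1)\le1$ and
$$f(a+b)\le f(a)+f(b),\qquad f(ab)\le f(a)+f(b)\qquad(a,b\in\Z^+).$$
We put $f(0)=0$ and $C_f=\limsup_{n\to\infty}f(n)/\log n$.
\item We write $n\bmod a$ for the least non-negative remainder, $\tau(a)$ for the number of divisors of $a$, and $v_p(a)$ for the exponent of the prime $p$ in $a$.
\item If $g$ is a periodic function on $\Z$, then $\E g$ is its mean over a period. The \textbf{density} of a periodic set is the mean of its indicator function.
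\end{enumerate}
\end{defn}

Complexity is a cost function, and the proof of Theorem \ref{main} uses little else. We show in Theorem \ref{strong} that, for every cost function, no subset of $[1,x]$ is substantially cheaper than the initial interval with the same number of elements.

Suppose that $f\le k$ on a large set $A\subseteq[X,2X)$. A second moment computation shows that most $n$ have some $a\in A$ for which $n\bmod a$ is not much larger than $X/\#A$ (Lemma \ref{onestep}). Writing $n=a\fl{n/a}+(n\bmod a)$, we lower $\log n$ by about $\log X$ at a cost of about $k+C_f\log(X/\#A)$. If this step could be repeated all the way down from every large $n$, we would obtain
$$C_f\log X\lesssim k+C_f\log(X/\#A),\qquad\text{that is,}\qquad C_f\log\#A\lesssim k.$$
The difficulty is that $a$ depends on $n$. The quotient is therefore not uniformly distributed, and the descent could be drawn into the set where the step fails.

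Inselmann \cite{Ins} met the same difficulty for the Collatz map, where only an initial block of steps is equidistributed. His solution has two parts. He requires the exceptional set for one block to save a power, which leaves room to pull it back repeatedly. He also uses that an iterate is essentially the starting value times a product of multipliers, whose exponents are concentrated. We use none of his results, but we follow this plan. A power saving in the single step lets us iterate it a small power of $X$ times (Lemma \ref{iterate}). We arrange that the elements of $A$ have only prime factors below a much smaller power of $X$. The exponents in the product of the chosen divisors then have time to concentrate, so that this product almost always divides one fixed integer $M$ that is not much larger (Lemma \ref{base}).

The outcome is a single base $M$ whose digits are cheap on average (Proposition \ref{cheapbase}). To pass from average digits to every large integer, we use the method of Konyagin and Oganesyan \cite{KO} (Proposition \ref{all}).

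\subsection{Consequences of the Main Theorem}
Theorem \ref{main} answers both parts of the following question affirmatively.

\begin{question}
Is $\|n\|$ asymptotic to a constant multiple of $\log n$ for almost all $n$? If so, are the hardest integers asymptotically no harder than the typical ones?
\end{question}

To the best of our knowledge, both parts were open, and earlier work gives numerical bounds. Isbell (see \cite{Guy}) averaged the cost of a digit in a fixed base and obtained $\|n\|\le3.81\log_3n$ for almost all $n$. Larger bases were treated by Arias de Reyna and van de Lune \cite{AL} and by Amano \cite{Amano}, among others. Steinerberger \cite{St} introduced greedy descents governed by residue classes, and Shriver \cite{Sh} used such a descent, due to Bevan, to reach about $3.52\log_3n$ on a set of logarithmic density $1$. Zelinsky \cite{Ze} proved $\|n\|\le3.755\log n$ for every $n\ge2$. The closest work is that of Konyagin and Oganesyan \cite{KO}. They showed that the bound from the digit method, about $3.236\log n$, holds for all $n$ up to an error $o(\log n)$. They also proved $\|n\|\ge3.06\log_3n$ for almost all $n$, so that $\|n\|$ is not asymptotic to $3\log_3n$.

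The power saving carries Theorem \ref{main} over to thin sets. The theorem also gives the growth rate of the least integer $L(k)$ of complexity $k$, a sequence studied numerically in \cite{Ir}.

\begin{cor}\label{thin}
\begin{enumerate}
\item Suppose that $S\subseteq\Z^+$ has $x^{1-o(1)}$ elements up to $x$, as do $\Z^+$ and the set of primes. Then $\|n\|\sim C\log n$ for almost all $n\in S$, and the mean of $\|n\|$ over $S\cap[1,x]$ is asymptotic to $C\log x$.
\item We have $L(k)^{1/k}\to e^{1/C}$ as $k\to\infty$.
\end{enumerate}
\end{cor}

We also prove that the digit method is asymptotically optimal as the base varies (Theorem \ref{horner}). This approximates $C$ from above, and a count of formulas approximates it from below.

\begin{thm}\label{computable}
There is an algorithm that computes $C$ to any prescribed accuracy.
\end{thm}

Finally, by Theorem \ref{main}, producing many distinct integers of small complexity bounds the complexity of every large integer. A finite check then improves the upper bounds above for all large $n$.

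\begin{thm}\label{numerical}
We have $C<3.2$. Hence $\|n\|<3.2\log n<3.516\log_3n$ for all sufficiently large $n$.
\end{thm}

We do not determine the value of $C$, and we obtain no rate of convergence in the limits above.

\section{A Counting Bound for Cost Functions}
Throughout this section $f$ is a cost function. Since $f(2m)$ and $f(2m+1)$ are at most $f(m)+3$, induction gives
\begin{equation}\label{crude}
f(n)\le1+3\log_2n,\qquad C_f\le\frac3{\log2}<4.4.
\end{equation}

\begin{defn}
For $M\ge2$ and $n\in\Z$ put
$$w(M,n)=\min\sum_{i=1}^s\bigl(f(a_i)+f(n_{i-1}\bmod a_i)\bigr),\qquad n_i=\Bigl\lfloor\frac n{a_1\cdots a_i}\Bigr\rfloor,$$
where the minimum is over all ordered factorizations $M=a_1\cdots a_s$ with $a_i\ge2$. Put $w(1,n)=0$. The function $w(M,\cdot)$ has period $M$, and we denote its mean by $W(M)$.
\end{defn}

Thus $W(M)$ is the average cost of a digit in base $M$.

\begin{lem}\label{wprop}
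Suppose that $M,M'\in\Z^+$ and $n\in\Z$. Then
\begin{enumerate}
\item $f(n)\le f(\fl{n/M})+w(M,n)$ if $n\ge M$,
\item $w(MM',n)\le w(M,n)+w(M',\fl{n/M})$,
\item $w(M,n)\le f(M)+f(n\bmod M)$ and $w(M,n)\le12\log M$.
\end{enumerate}
\end{lem}
\begin{proof}
For 1., apply the defining inequalities of $f$ to $n_{i-1}=a_in_i+(n_{i-1}\bmod a_i)$ for each $i$. For 2., concatenate factorizations. For 3., we may assume $M\ge2$. Use the factorization with one factor, and note that \eqref{crude} bounds its cost by $2+6\log_2M\le12\log M$.
\end{proof}

We need van der Corput's estimate in the following form \cite[Theorem 2.9]{GK}. Let $q\ge0$ be an integer and $Q=2^q$. Suppose that a real function $g$ has $q+2$ continuous derivatives on $[V,2V]$ and that $|g^{(j)}|\asymp FV^{-j}$ there for $1\le j\le q+2$. Then
\begin{equation}\label{vdc}
\sum_{V<v\le2V}e^{2\pi ig(v)}\ll F^{1/(4Q-2)}V^{1-(q+2)/(4Q-2)}+\frac VF.
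\end{equation}
The implied constant depends only on $q$ and the constants in the hypothesis.

For integer complexity, the next proposition is in substance the upper bound of Konyagin and Oganesyan \cite{KO}. We prove it in the form that we need.

\begin{prop}\label{all}
For every $M\ge2$ we have $C_f\log M\le W(M)$.
\end{prop}
\begin{proof}
Fix $0<\delta<1/3$ and let $n$ be large. Put $V=\fl{n^\delta}$, and let $I$ be the largest integer with $M^IV^2\le n$. If $V<v\le2V$, then $1\le n/(vM^I)\le MV$. Divide $n$ first by $v$ and then $I$ times by $M$. Lemma \ref{wprop} and \eqref{crude} give
\begin{equation}\label{digits}
f(n)\le\sum_{i=0}^{I-1}w\Bigl(M,\Bigl\lfloor\frac n{vM^i}\Bigr\rfloor\Bigr)+17\delta\log n+O_M(1).
\end{equation}
The residue of $\fl{n/(vM^i)}$ modulo $M$ is $\fl{M\{t/v\}}$, where $t=n/M^{i+1}\in[V^2,n]$ and $\{\cdot\}$ denotes the fractional part.

Fix an integer $h\ne0$ and apply \eqref{vdc} with $g(v)=ht/v$, $F=|h|t/V$ and $q=\lceil1/\delta\rceil$. For large $n$ we have $V\le F\le V^{q+1}$, so the sum is $O(V^{1-1/(4Q-2)})$, uniformly in $t$. By the Erd\H{o}s--Tur\'an inequality, $\fl{M\{t/v\}}$ takes each of its $M$ values for $(1/M+o(1))V$ of the integers $v\in(V,2V]$, again uniformly in $t$.

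Average \eqref{digits} over $v$ and use $I\le\log n/\log M$. This gives $C_f\le W(M)/\log M+17\delta$, and $\delta$ was arbitrary.
\end{proof}

We now set up the descent. For the next three lemmas, let $X\ge2$ and $1\le H\le X$ be integers, and let $A$ be a non-empty set of integers in $[X,2X)$.

\begin{defn}
An element $a\in A$ is \textbf{available} at $n\in\Z$ if $n\bmod a<H$. Let $\nu(n)$ be the number of elements available at $n$, and put
$$\mu=\E\nu=\sum_{a\in A}\frac Ha,\qquad\Delta=\max_{a\in A}\tau(a).$$
A sequence $(a_1,\dots,a_J)\in A^J$ is a \textbf{descent} from $n$ if each $a_i$ is available at $\fl{n/(a_1\cdots a_{i-1})}$. Let $\mathbb P$ be the probability measure on $A^J$ under which the coordinates are independent and take the value $a$ with probability $H/(a\mu)$.
\end{defn}

\begin{lem}\label{onestep}
We have $\E|\nu/\mu-1|\le\sqrt{2\Delta/\mu}$.
\end{lem}
\begin{proof}
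Let $a,a'\in A$ and $d=\gcd(a,a')$. The residues modulo $aa'/d$ at which both are available correspond to the pairs of integers $r,r'\in[0,H)$ with $r\equiv r'\pmod d$. There are at most $H(H/d+1)$ such pairs. Hence both are available on a set of density at most $(H^2+Hd)/(aa')$, and
$$\E\nu^2-\mu^2\le\sum_{a\in A}\frac Ha\sum_{a'\in A}\frac{\gcd(a,a')}{a'}
\le\sum_{a\in A}\frac Ha\sum_{d\mid a}\ \sum_{X/d\le j<2X/d}\frac1j\le2\Delta\mu.$$
The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

The next lemma pulls the error of a single step back along the descent.

\begin{lem}\label{iterate}
Suppose that $J\ge1$ and $\mathcal B\subseteq A^J$. The set of $n$ that have no descent in $A^J\setminus\mathcal B$ has density at most $\mathbb P(\mathcal B)+J\sqrt{2\Delta/\mu}$.
\end{lem}
\begin{proof}
For a periodic function $g$ define the periodic function
$$(Tg)(n)=\frac1\mu\sum_{a\text{ available at }n}g(\fl{n/a}).$$
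Writing $n=am+r$, we see that for each $a\in A$
\begin{equation}\label{mean}
\E\bigl(\mathbf 1_{\{n\bmod a<H\}}\,g(\fl{n/a})\bigr)=\frac Ha\,\E g.
\end{equation}
Therefore $\E|Tg|\le\E(T|g|)=\E|g|$. Now $T1=\nu/\mu$ and $T^J1-1=\sum_{j=0}^{J-1}T^j(T1-1)$, so Lemma \ref{onestep} gives
\begin{equation}\label{telescoped}
\E|T^J1-1|\le J\sqrt{2\Delta/\mu}.
\end{equation}

The value $(T^J1)(n)$ is $\mu^{-J}$ times the number of descents of length $J$ from $n$. Let $b(n)$ be $\mu^{-J}$ times the number of those that lie in $\mathcal B$. By $J$ applications of \eqref{mean}, a given sequence is a descent from a set of $n$ of density $\prod_iH/a_i$. Thus $\E b=\mathbb P(\mathcal B)$.

If $n$ has no descent outside $\mathcal B$, then $(T^J1)(n)=b(n)$, and so $1\le b(n)+|(T^J1)(n)-1|$. Take means and use \eqref{telescoped}.
\end{proof}

\begin{lem}\label{base}
Suppose that $x\ge2$ is an integer, that no element of $A$ has a prime factor greater than $x$, and that $J=x^4$. Then there is a positive integer $M\le(15X)^J$ with
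$$\mathbb P(a_1\cdots a_J\nmid M)\le\frac{(\log_22X)^2}{x}.$$
\end{lem}
\begin{proof}
Let $m_p$ be the expectation of $v_p(a_1)$, and put
$$M=\prod_{p\le x}p^{\fl{Jm_p+x^3}}.$$
The sum $\sum_pm_p\log p$ is the expectation of $\log a_1$, so it is at most $\log2X$. Since $\sum_{p\le x}\log p\le2x$, we get $\log M\le J\log2X+2J\le J\log15X$.

If $a_1\cdots a_J\nmid M$, then $\sum_iv_p(a_i)>Jm_p+x^3$ for some $p\le x$. The summands are independent and lie in $[0,\log_22X]$. By Chebyshev's inequality, this event has probability at most $J(\log_22X)^2/x^6=(\log_22X)^2/x^2$ for each $p$. Sum over $p$.
\end{proof}

We can now turn any large cheap set into a cheap base.

\begin{prop}\label{cheapbase}
Suppose that $u\in\Z^+$ and that the integer $x$ is sufficiently large in terms of $f$ and $u$. Let $S\subseteq\{1,\dots,x\}$ satisfy $(\#S)^u\ge2x^{13}$, and suppose that $f\le k$ on $S$. Then, with $J=x^4$, there is an integer $M\ge\bigl((\#S)^u/x^2\bigr)^J$ such that
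\begin{equation}\label{keyineq}
W(M)\le C_f\log M+J\bigl(uk-uC_f\log\#S+70\log x\bigr).
\end{equation}
\end{prop}
\begin{proof}
By the divisor bound, we may assume that $\tau(m)^u\le x$ for all $m\le x^u$. Then each integer is the product of at most $x$ tuples in $S^u$. These products are covered by at most $x$ intervals $[X,2X)$, where $X\le x^u$ is a power of $2$. Hence one of these intervals contains a set $A$ of such products with
$$X\ge\#A\ge(\#S)^u/x^2\ge2x^{11}.$$
We have $f\le uk$ on $A$ and $\Delta\le x$, and no element of $A$ has a prime factor greater than $x$.

Put $H=\lceil2x^{11}X/\#A\rceil$. Then $H\le X$ and $\mu\ge H\#A/(2X)\ge x^{11}$. Also $H\le3x^{11}X/\#A$, so
\begin{equation}\label{Hbound}
\log H\le\log X-u\log\#S+13\log x+\log3.
\end{equation}
There is a constant $K=K(f,u)$ with $f(r)\le(C_f+1/u)\log r+K$ for all $r\ge1$. Since $H\le x^u$ and $x$ is large, it follows that
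\begin{equation}\label{remainders}
f(r)\le C_f\log H+2\log x\qquad(0\le r<H).
\end{equation}

Take $M$ from Lemma \ref{base}. Call $n$ \textbf{good} if it has a descent $(a_1,\dots,a_J)$ whose product divides $M$. By Lemma \ref{iterate}, the integers that are not good have density
$$\vartheta\le\frac{(\log_22x^u)^2}{x}+x^4\sqrt{\frac{2x}{x^{11}}}\le\frac{(\log_22x^u)^2+2}{x}.$$
For large $x$ we therefore have $12\vartheta\log(15x^u)\le1$. In particular, good integers exist. This shows that $M\ge X^J$, which gives the stated lower bound for $M$.

If $n$ is good, factor $M$ as $a_1\cdots a_JM'$, where $M'\le M/X^J\le15^J$. By Lemma \ref{wprop} and \eqref{remainders},
$$w(M,n)\le J\bigl(uk+C_f\log H+2\log x\bigr)+12J\log15.$$
For every other $n$ we have $w(M,n)\le12\log M\le12J\log(15x^u)$, so these $n$ contribute at most $J$ to the mean. Altogether,
$$W(M)\le J\bigl(uk+C_f\log H+2\log x+34\bigr).$$
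Insert \eqref{Hbound} and use $J\log X\le\log M$. As $13C_f+2<60$ and $x$ is large, \eqref{keyineq} follows.
\end{proof}

The following statement about arbitrary cost functions is a stronger form of Theorem \ref{main}.

\begin{thm}\label{strong}
Suppose that $f$ is a cost function and $\epsilon>0$. If the integer $x$ is sufficiently large, then every non-empty set $S\subseteq\{1,\dots,x\}$ satisfies
$$\max_{n\in S}f(n)\ge C_f\log\#S-\epsilon\log x.$$
\end{thm}
\begin{proof}
Fix an integer $u\ge70/\epsilon$ and put $k=\max_{n\in S}f(n)$. If $(\#S)^u<2x^{13}$, then
$$C_f\log\#S\le4.4\cdot\frac{14}u\log x\le\epsilon\log x,$$
and there is nothing to prove. Otherwise Proposition \ref{cheapbase} applies. By Proposition \ref{all}, the bracket in \eqref{keyineq} is non-negative. Divide it by $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the definition of $C$, only finitely many $n$ satisfy $\|n\|>(C+\epsilon)\log n$. Let $S$ be the set of $n\le x$ with $\|n\|<(C-\epsilon)\log n$. If $S$ is not empty, Theorem \ref{strong} gives $C\log\#S\le(C-\epsilon+o(1))\log x$. This proves the first assertion.

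By \eqref{classical}, the integers of complexity at most $k$ lie in $[1,2^k]$. Theorem \ref{strong} with $x=2^k$ gives $C\log N(k)\le k+o(k)$. Conversely, for each $\delta>0$ there is a $K$ with $\|n\|\le(C+\delta)\log n+K$ for all $n$. Hence $N(k)\ge\fl{e^{(k-K)/(C+\delta)}}$, and the second assertion follows.
\end{proof}

\section{Bounds for the Constant and Further Consequences}
We begin with the statements that follow at once.

\begin{proof}[Proof of Corollary \ref{thin}]
For fixed $\epsilon>0$, the exceptional set in Theorem \ref{main} and the interval $[1,x^{1-\epsilon}]$ each contain a proportion $o(1)$ of $S\cap[1,x]$. Together with \eqref{classical}, this gives 1.

Since $\|n+1\|\le\|n\|+1$, the number $L(k)$ is the least integer of complexity at least $k$. Thus $L(k)\le N(k-1)+1=e^{k/C+o(k)}$. On the other hand, $k=\|L(k)\|\le(C+o(1))\log L(k)$. This gives 2.
\end{proof}

\begin{thm}\label{horner}
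For every cost function $f$ we have
$$C_f=\inf_{M\ge2}\frac{W(M)}{\log M}.$$
\end{thm}
\begin{proof}
One inequality is Proposition \ref{all}. For the other, fix $u\ge14$ and take $x$ large. Apply Proposition \ref{cheapbase} with $S=\{1,\dots,x\}$ and $k=(C_f+1/u)\log x$. We obtain $M$ with $\log M\ge(u-2)J\log x$ and
$$W(M)\le C_f\log M+71J\log x\le\Bigl(C_f+\frac{71}{u-2}\Bigr)\log M.$$
Let $u\to\infty$.
\end{proof}

From now on $f=\|\cdot\|$ and $\lambda=1/C$. To approximate $C$ from below, we count formulas with one variable.

\begin{defn}
A \textbf{chain} is a finite, possibly empty, sequence of operations $y\mapsto y+a$ and $y\mapsto ay$ with $a\in\Z^+$. An operation has \textbf{weight} $\|a\|$, and the weight of a chain is the sum of the weights of its operations. Let $G(k)$ be the number of distinct affine maps that are compositions of chains of weight at most $k$.
\end{defn}

Clearly $N(k)\le G(k)$. The exponential growth rates are in fact the same.

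\begin{lem}\label{chains}
We have $G(k)\le e^{\lambda k+o(k)}$.
\end{lem}
\begin{proof}
Fix $0<\epsilon<1$. By Theorem \ref{main}, there is an $R\ge1$ with $N(j+1)\le Re^{(\lambda+\epsilon)j}$ for all $j\ge0$. The number of $m$-tuples of non-negative integers with sum at most $k$ is $\binom{k+m}m$. Choose $0<\eta<1$ so small that $R^\eta\le e^\epsilon$ and $\binom{k+m}m\le e^{\epsilon k}$ whenever $m\le\eta k$. Put $s=\lceil1/\epsilon\rceil$, $K_0=1$ and $K_{i+1}=\lceil4e^{K_i}/\eta\rceil$.

Consider a chain of weight at most $k$. For some $i<s$, its multiplications with weight in $(K_i,K_{i+1}]$ have total weight at most $\epsilon k$. Call these multiplications medium, those of lower weight small, and those of higher weight large. Suppose that there are $t$ large ones. They cut the chain into $t+1$ segments. Since $t\le k/K_{i+1}$, we have $2(t+1)e^{K_i}\le\eta k$ for large $k$. Given $i$ and $t$, we record the following data, noting that $a\le e^{\|a\|}$ by \eqref{classical}.
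\begin{enumerate}
\item The large multipliers, and the value of each segment at $y=1$. The weights of these $2t+1$ objects can be chosen in at most $e^{\epsilon k}$ ways. A segment of weight $j$ has a value of complexity at most $j+1$. So, given the weights, there are at most $R^{2t+1}e^{(\lambda+\epsilon)k}\le e^{(\lambda+2\epsilon)k}$ choices.
\item For each segment and each $a\le e^{K_i}$, the number of small multiplications by $a$ in that segment. These numbers form a tuple of length at most $\eta k$ and sum at most $k$, so there are at most $e^{\epsilon k}$ choices.
\item For each segment, the product of its medium multipliers. The total medium weights of the segments can be chosen in at most $e^{\epsilon k}$ ways. A product of weight $j$ is at most $e^j$, which leaves at most $e^{\epsilon k}$ further choices.
\end{enumerate}
The data in 2.\ and 3.\ determine the slope of each segment. An affine map is determined by its slope and its value at $1$, so all the data together determine the composition of the chain. Hence $G(k)\le s(k+1)e^{(\lambda+6\epsilon)k}$ for large $k$.
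\end{proof}

\begin{lem}\label{trees}
Suppose that $\theta>0$ and $K\in\Z^+$, and put $Z(\theta,K)=\sum_{j=0}^{2K}G(j)e^{-\theta j}$. Then
$$\lambda\le\theta+\frac5K\log\bigl(4Z(\theta,K)\bigr).$$
\end{lem}
\begin{proof}
View a formula with more than $K$ and at most $k$ ones as a binary tree. Call a node heavy if it has more than $K$ leaves below it, and light otherwise. The type of a heavy node is its number of heavy children.

The subtrees at the nodes of type $0$ are disjoint, and each has more than $K$ and at most $2K$ leaves. So there are at most $k/K$ nodes of type $0$, and there are fewer of type $2$. The nodes of type $1$ form at most $2k/K$ maximal paths, since each such path ends directly above a node of type $0$ or $2$.

A node of type $1$ adds, or multiplies by, the value of its light child. Cut each path into pieces so that the light children of each piece have at most $2K$ leaves in total, and more than $K$ leaves except for at most one piece per path. This produces at most $3k/K$ pieces.

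Contract each piece to a unary node and each subtree of type $0$ to a leaf. The resulting tree has $m\le5k/K$ nodes of four kinds: leaf, unary, sum and product. It is determined by listing the kinds in preorder, so there are at most $4^m$ such trees. Label each leaf by its value and each unary node by its affine map. The labelled tree determines the value of the formula.

A leaf or unary node that accounts for $j$ ones has at most $G(j)$ possible labels. Here $j\le2K$, and the numbers $j$ add up to at most $k$. As $Z(\theta,K)\ge1$, each tree has at most $e^{\theta k}Z(\theta,K)^m$ labellings. Therefore
$$N(k)\le N(K)+e^{\theta k}\sum_{m\le5k/K}\bigl(4Z(\theta,K)\bigr)^m.$$
Take logarithms, divide by $k$, and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{computable}]
If $\theta>\lambda$, then $Z(\theta,K)$ is bounded in $K$ by Lemma \ref{chains}. Theorem \ref{horner} and Lemma \ref{trees} therefore give
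$$\sup_{M\ge2}\frac{\log M}{W(M)}=\lambda=\inf_{\theta\in\mathbb Q^+,\ K\in\Z^+}\Bigl(\theta+\frac5K\log\bigl(4Z(\theta,K)\bigr)\Bigr).$$
Each $W(M)$ and each $G(j)$ can be found by a finite search. Enumerate rational lower bounds for the terms on the left and rational upper bounds for the terms on the right, until one of each are as close as required.
\end{proof}

For the numerical bound we use a greedy descent of the kind studied in \cite{St,Sh}. We do not need its typical cost, but only the number of integers for which it is cheap.

\begin{proof}[Proof of Theorem \ref{numerical}]
For $0\le t<90$ put
$$d(t)=\begin{cases}
3&\text{if }3\mid t,\\
5&\text{if }t\in\{5,35,50,65\},\\
2&\text{if }2\mid t,\ 3\nmid t\text{ and }t\notin\{28,46,50,64\},\\
1&\text{otherwise.}
\end{cases}$$
Define $\gamma(1)=1$. For $n\ge2$ put $d=d(n\bmod90)$, and define $\gamma(n)=\gamma(n-1)+1$ if $d=1$ and $\gamma(n)=\gamma(n/d)+d$ otherwise. By induction, $\|n\|\le\gamma(n)$.

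Let $P(t)$ be the set of residues $s$ modulo $90$ with $s+1\equiv t$ if $d(t)=1$, and with $d(t)s\equiv t$ otherwise. Put $z=0.7316$, and let $u_t$ be the entry in row $i$ and column $j$ of the following table, where $t=i+j$.
$$\begin{array}{r|rrrrrrrrrr}
&0&1&2&3&4&5&6&7&8&9\\\hline
0&16122&11794&11752&11799&10269&11264&12163&8898&9776&12926\\
10&11454&8379&10822&7917&9471&11264&8677&6348&14620&10695\\
20&11750&10695&10013&7325&11408&8346&9104&12272&8978&6568\\
30&12670&9269&9505&9269&8654&8991&14287&10452&10406&10452\\
40&10853&7940&11561&8458&9632&13897&10167&7438&10947&8008\\
50&10146&8008&8814&6448&14367&10510&10338&10510&9102&6659\\
60&12431&9094&9838&11973&8759&8544&10921&7989&8987&7990\\
70&10084&7377&14154&10355&10446&10355&9119&6671&11147&8155\\
80&9870&11892&9081&6643&10391&7602&9054&7602&8467&6194
\end{array}$$
These numbers satisfy
\begin{equation}\label{certificate}
u_t<z^{d(t)}\sum_{s\in P(t)}u_s\qquad(0\le t<90).
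\end{equation}
Explicitly, the sum is $u_{t-1}$ if $d(t)=1$, and it is $\sum_{j=0}^{d-1}u_{(t+90j)/d}$ if $d=d(t)>1$. Each inequality can be checked from $z=0.7316$, $z^2>0.535238$, $z^3>0.39158$ and $z^5>0.209588$. For example, for $t=48$ we have $0.39158\,(8677+10167+9119)>10949>u_{48}$.

Suppose that $z<e^{-\lambda}$. Then $\sum_nz^{\gamma(n)}\le\sum_kN(k)z^k<\infty$ by Theorem \ref{main}. So the sums
$$U_t=\sum_{n\ge1,\ n\equiv t\ (\mathrm{mod}\ 90)}z^{\gamma(n)}$$
are finite and positive. Every positive integer in a class from $P(t)$ is reached in one step from exactly one $n\ge2$ in the class $t$. Hence $U_t\ge z^{d(t)}\sum_{s\in P(t)}U_s$. Choose $t$ for which $\rho=U_t/u_t$ is least. Then \eqref{certificate} gives
$$U_t\ge\rho z^{d(t)}\sum_{s\in P(t)}u_s>\rho u_t=U_t,$$
a contradiction. Thus $\lambda\ge\log(1/0.7316)>0.3125$, which means that $C<3.2$.
\end{proof}

\begin{rem}
Theorem \ref{strong} applies to the least number of ones in a formula that may also use subtraction, division or exponentiation, since each of these variants is a cost function. The first part of the proof of Theorem \ref{main} shows that, for any cost function $f$ and any $\epsilon>0$, we have $|f(n)-C_f\log n|\le\epsilon\log n$ outside a set with $O(x^{1-D})$ elements up to $x$, for some $D>0$. In the terminology of \cite{Ins}, this inequality holds on a $*$-dense set.
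\end{rem}

\begin{thebibliography}{99}
\bibitem{Amano} K.~Amano, \emph{Integer complexity and mixed binary-ternary representation}, in: 33rd International Symposium on Algorithms and Computation (ISAAC 2022), LIPIcs 248.
\bibitem{AL} J.~Arias de Reyna and J.~van de Lune, \emph{Algorithms for determining integer complexity}, arXiv preprint, 2014.
\bibitem{GK} S.~W. Graham and G.~Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, London Math. Soc. Lecture Note Ser. 126, Cambridge University Press, 1991.
\bibitem{Guy} R.~K. Guy, \emph{Some suspiciously simple sequences}, Amer. Math. Monthly 93 (1986), 186--190.
\bibitem{GuyBook} R.~K. Guy, \emph{Unsolved Problems in Number Theory}, 3rd ed., Springer, 2004.
\bibitem{Ins} M.~Inselmann, \emph{An approximation of the Collatz map and a lower bound for its average total stopping time}, arXiv preprint, 2024.
\bibitem{Ir} J.~Iraids, K.~Balodis, J.~\v{C}er\c{n}enoks, M.~Opmanis, R.~Opmanis and K.~Podnieks, \emph{Integer complexity: experimental and analytical results}, arXiv preprint, 2012.
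\bibitem{KO} S.~Konyagin and K.~Oganesyan, \emph{Upper and lower estimates for integer complexity}, arXiv preprint, 2026.
\bibitem{MP} K.~Mahler and J.~Popken, \emph{On a maximum problem in arithmetic} (Dutch), Nieuw Arch. Wisk. (3) 1 (1953), 1--15.
\bibitem{Sh} C.~E. Shriver, \emph{Applications of Markov chain analysis to integer complexity}, arXiv preprint, 2015.
\bibitem{St} S.~Steinerberger, \emph{A short note on integer complexity}, Contrib. Discrete Math. 9 (2014), 63--69.
\bibitem{Ze} J.~Zelinsky, \emph{Upper bounds on integer complexity}, arXiv preprint, 2022.
\end{thebibliography}

\end{document}
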